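# The exponent of geometric group testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** In geometric group testing the items are points of $\mathbb R^d$ and the tests are axis-parallel boxes. We determine, for every $d$ and $t$, the exponent of the largest number of items in a $t$-disjunct system with $n$ tests. It equals $1+\lambda$, where $\lambda$ is the least ratio for which $t$ negative homothets of a $(d-1)$-simplex cover that simplex. For $d,t\ge2$, only the case $d=t=2$ was known. In the plane we also solve the separable versions of the problem up to constant factors, for every $t$. We further determine the exponents for two defectives in every dimension and for disjunct systems on random points. These results answer the open questions of Berendsohn and Kozma.

## 1. Introduction

Fix $d\ge2$ and $t\ge1$. Let $X\subset\mathbb R^d$ be a finite set with $|X|>t$, and let $\mathcal R$ be a family of closed axis-parallel boxes, called *tests*. The *outcome* of $Y\subseteq X$ is the set of tests meeting $Y$. The system $(X,\mathcal R)$ is

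- *$t$-disjunct* if for every $x\in X$ and every $t$ other points, some test contains $x$ and none of those points;
- *$t$-separable* if distinct sets of size exactly $t$ have distinct outcomes;
- *$\bar t$-separable* if distinct sets of size at most $t$ have distinct outcomes.

Let $D_t^d(n)$, $S_t^d(n)$ and $\bar S_t^d(n)$ be the largest possible $|X|$ in these three cases when $|\mathcal R|\le n$. It is standard that $D_t^d\le\bar S_t^d\le S_t^d$ and $\bar S_{t+1}^d\le D_t^d$. So, up to a shift of $t$ by one, disjunctness is necessary and sufficient for identifying up to $t$ defectives.

Implied constants depend on $d$ and $t$ unless stated otherwise. The notation $\tilde\Theta$ hides polylogarithmic factors.

### Previous results

Berendsohn and Kozma [BK] introduced the problem. To our knowledge their bounds are the best known. They proved $D_1^d,S_1^d=\Theta(n^d)$ and $D_2^2,S_3^2=\Theta(n^{3/2})$.

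For $t\ge2$ they proved $D_t^d=O(n^{d-1+1/\min(d,t)})$. Their disjunct constructions have exponents $1+\lfloor (d-1)/t\rfloor$, $(d+1)/t$ and, for $t\ge d$, $1+1/(t-d+2)$. For large $t$ this leaves almost the whole range from $1$ to $d-1$ open.

They also proved $S_2^d=O(n^{d-1/3})$, $S_t^d=O(n^{d-1/2})$ for $t\ge3$, and $S_t^2=\Omega(n^{1+2/t})$ for even $t\ge6$. Besides closing the gaps, they posed four problems.

1. Determine $S_2^2(n)$, which lies between $n^{3/2}$ and $n^{5/3}$.
2. Is $S_{t+1}^2=o(S_t^2)$ for all $t\ge2$?
3. Is $D_t^d=o(S_t^d)$ for some $d,t\ge2$?
4. What happens for random points?

### New results

For $v\in\mathbb R_{\ge0}^d$ let $|v|$ be the sum of its entries. We compare vectors coordinatewise. Let $T=\{a\in\mathbb R^d_{\ge0}:|a|=1\}$. A list $v_1,\dots,v_t\in\mathbb R_{\ge0}^d$ is a *cover* if every $a\in T$ satisfies $a\le v_j$ for some $j$. Define
$$\mu(d,t)=\min_{\text{covers }v_1,\dots,v_t}\ \max_j|v_j|,\qquad \lambda(d,t)=\mu(d,t)-1 .$$
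The minimum exists by compactness.

In the hyperplane of $T$, the set $\{a\le v\}$ equals $v-(|v|-1)T$ when $|v|\ge1$. Hence $\lambda(d,t)$ is the least $\lambda$ such that $t$ translates of $-\lambda T$ cover $T$. Such coverings have been studied in convex geometry; see [JL].

**Theorem 1.** For all $d\ge2$ and $t\ge1$, with $\mu=\mu(d,t)$,
$$\Omega\big((n/\log^{d-1}n)^{\mu}\big)\le D_t^d(n)\le O(n^{\mu}).$$

The next statement makes this exponent concrete.

**Proposition 2.**

(a) $\mu(d,t)$ is a computable rational number, strictly decreasing in $t$.

(b) $\mu(d,1)=d$, $\ \mu(2,t)=1+1/t$, and $\mu(d,2)=d-\lfloor d^2/4\rfloor/d$.

(c) With absolute implied constants, $\lambda(d,t)=\Theta(d/\log t)$ for $2\le t\le2^d$, and $\lambda(d,t)=\Theta(t^{-1/(d-1)})$ for $t\ge2^d$.

(d) For fixed $d$ and $t\to\infty$, $\lambda(d,t)\sim(\vartheta_{d-1}/t)^{1/(d-1)}$, where $\vartheta_{d-1}$ is the translative covering density of a $(d-1)$-simplex.

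**Theorem 3 (the plane).** For every $t\ge1$, $D_t^2(n)=\Theta(n^{1+1/t})$. Moreover,
$$S_2^2,\ \bar S_2^2=\Theta(n^{5/3}),\qquad S_t^2=\Theta\big(n^{1+1/\lceil t/2\rceil}\big)\ \ (t\ne2),\qquad \bar S_t^2=\Theta\big(n^{1+1/(t-1)}\big)\ \ (t\ge3).$$

This solves Problem 1. It answers Problem 2 negatively for every odd $t\ge3$, and Problem 3 positively for every $t\ge2$.

**Theorem 4 (separability in all dimensions).**

(a) $S_2^d,\bar S_2^d=\tilde\Theta(n^{d-\delta_d})$, where $\delta_d$ is the maximum of $pq/(p+2q)$ over positive integers $p,q$ with $p+q=d$.

(b) There is a constant $C_d$ such that, with $k=\min\{t,\lceil t/2+C_d\,t^{1-1/(d-1)}\rceil\}$,
$$\Omega\big((n/\log^{d-1}n)^{\mu(d,k)}\big)\le S_t^d(n)\le O\big(n^{\mu(d,\lceil t/2\rceil)}\big).$$

By Proposition 2(d), both exponents in (b) are $1+(1+o(1))(2\vartheta_{d-1}/t)^{1/(d-1)}$ as $t\to\infty$.

For random points, put
$$g(r)=\min_{\text{covers }v_1,\dots,v_t}\ \sum_j(|v_j|-r)_+ .$$
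This function is continuous and nonincreasing, and $g(1)>0=g(\mu(d,t))$. So there is a unique $\rho=\rho(d,t)\in(1,\mu(d,t))$ with $g(\rho)=\rho-1$.

**Theorem 5 (random points).** Let $X$ consist of $m$ independent uniform points of $[0,1]^d$. With probability $1-o(1)$, the least number of boxes forming a $t$-disjunct system on $X$ is $\tilde\Theta(m^{1/\rho(d,t)})$. The boxes may depend on $X$. In the plane this number is $\tilde\Theta(m^{(t+1)/(t+2)})$.

The table compares some exponents. It uses $\vartheta_2=3/2$ [J].

| Quantity | Previous range | Exponent |
|---|---|---|
| $D_t^2$, $t\ge3$ | $[1+1/t,\ 3/2]$ | $1+1/t$ |
| $D_2^3$ | $[2,\ 5/2]$ | $7/3$ |
| $D_2^d$, $d$ even | $[(d+1)/2,\ d-1/2]$ | $3d/4$ |
| $D_t^3$, $t\to\infty$ | $[1+1/(t-1),\ 7/3]$ | $1+(1+o(1))\sqrt{3/(2t)}$ |
| $S_2^2$ | $[3/2,\ 5/3]$ | $5/3$ |
| $S_4^2$ | $[4/3,\ 3/2]$ | $3/2$ |
| $S_2^3$ | $[2,\ 8/3]$ | $5/2$ |

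## 2. A partition theorem for boxes

Our main tool turns a cover of the simplex into a decomposition of an arbitrary family of boxes. For a partition $\mathcal P$ of $\mathbb R^d$, write $\mathcal P(x)$ for the cell containing $x$.

**Theorem 6.** Let $v_1,\dots,v_t$ be a cover and let $\mathcal R$ be a family of at most $n$ boxes in $\mathbb R^d$. There are partitions $\mathcal P_1,\dots,\mathcal P_t$ of $\mathbb R^d$ into products of intervals, with $|\mathcal P_j|=O(n^{|v_j|})$, such that
$$x\in R\in\mathcal R\quad\Longrightarrow\quad \mathcal P_j(x)\subseteq R\ \text{ for some } j .$$

We cut one coordinate at a time, as in the slab partition of Overmars and Yap [OY]. We do this at several scales, and the cover tells us which scales to overlay.

Say that a box *crosses* an interval $I$ in coordinate $k$ if its $k$-th side meets $I$ but does not contain $I$.

**Lemma 7.** Let $F$ be a nonempty finite family of boxes, $k$ a coordinate, and $r\ge1$. Then $\mathbb R$ can be partitioned into at most $5r$ intervals, each crossed in coordinate $k$ by fewer than $|F|/r$ members of $F$.

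*Proof.* Sort the $2|F|$ endpoints of the $k$-th sides, with multiplicity, and mark every $\lceil |F|/r\rceil$-th one. Take as parts the at most $2r$ marked points and the complementary open intervals. A single point is never crossed. A box crossing an open interval has an endpoint in it, and each of these intervals contains fewer than $|F|/r$ endpoints. ∎

Fix one such partition $\mathrm{Cut}(F,k,r)$ for each triple, and let $\mathrm{Cut}(\emptyset,k,r)=\{\mathbb R\}$.

*Proof of Theorem 6.* Let $\Lambda_i=\{0,v_{1,i},\dots,v_{t,i}\}$. A *word* is a sequence $a=(a_1,\dots,a_k)$ with $0\le k\le d$ and $a_i\in\Lambda_i$.

For each $x\in\mathbb R^d$ we recursively define families $F_a(x)\subseteq\mathcal R$ and intervals $I_a(x)$. For the empty word, $F_a(x)=\mathcal R$. Now let $a=(a',s)$ have length $k$.

- If $s=0$, put $I_a(x)=\mathbb R$ and $F_a(x)=F_{a'}(x)$.
- If $s>0$, let $I_a(x)$ be the part of $\mathrm{Cut}(F_{a'}(x),k,n^s)$ containing $x_k$. Let $F_a(x)$ consist of the members of $F_{a'}(x)$ that cross $I_a(x)$ in coordinate $k$.

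If $F_a(x)$ is nonempty and $|a|>0$, then Lemma 7 gives $1\le|F_a(x)|<n^{1-|a|}$. Therefore
$$F_a(x)\ne\emptyset\quad\Longrightarrow\quad|a|<1.\tag{1}$$

Call a word *$j$-admissible* if each of its entries satisfies $a_i\le v_{j,i}$. Put $x$ and $y$ in the same cell of $\mathcal P_j$ if $I_a(x)=I_a(y)$ for every nonempty $j$-admissible word $a$.

*Number of cells.* Fix the intervals $I_a(x)$ for all $j$-admissible words of length less than $k$. They determine the families $F_{a'}(x)$ for all $j$-admissible words of length $k-1$.

The intervals for $j$-admissible words of length $k$ are then determined by the position of $x_k$ in at most $(t+1)^d$ fixed partitions of the line. Each of these has at most $5n^{v_{j,k}}$ intervals. So their common refinement has at most $5(t+1)^dn^{v_{j,k}}$ intervals.

Taking $k=1,\dots,d$ in turn shows that the cells are products of intervals and that $|\mathcal P_j|\le(5(t+1)^d)^d\,n^{|v_j|}$.

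*Containment.* Let $x\in R\in\mathcal R$. For $k=1,\dots,d$ in turn, let $a_k$ be the largest $s\in\Lambda_k$ with $R\in F_{(a_1,\dots,a_{k-1},s)}(x)$. The value $s=0$ always qualifies.

By (1), the resulting word $a$ has $|a|<1$. So some point of $T$ exceeds $a$ strictly in every coordinate. Hence there is a $j$ with $a_k<v_{j,k}$ for all $k$.

Fix $k$ and consider the $j$-admissible word $b=(a_1,\dots,a_{k-1},v_{j,k})$. The box $R$ lies in $F_{(a_1,\dots,a_{k-1})}(x)$. By maximality of $a_k$, it does not lie in $F_b(x)$. So $R$ does not cross $I_b(x)$ in coordinate $k$.

The $k$-th side of $R$ meets $I_b(x)$ at $x_k$, and therefore contains $I_b(x)$. Every $y\in\mathcal P_j(x)$ has $y_k\in I_b(x)$. As $k$ was arbitrary, $\mathcal P_j(x)\subseteq R$. ∎

### The upper bounds in Theorems 1 and 4(b)

Call $x\in X$ *crowded* if each cell $\mathcal P_j(x)$ contains another point of $X$. At most $\sum_j|\mathcal P_j|$ points are not crowded. The cells play the role of the "own subsets" of Erdős, Frankl and Füredi [EFF].

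If $x$ is crowded, choose another point $y_j\in X\cap\mathcal P_j(x)$ for each $j$. By Theorem 6, every test containing $x$ contains some $y_j$. Thus
$$\text{a $t$-disjunct system has no crowded point.}\tag{2}$$
Using an optimal cover gives $D_t^d(n)=O(n^{\mu(d,t)})$.

For $t$-separability, use an optimal cover with $\ell=\lceil t/2\rceil$ vectors. Suppose $|X|>2\sum_{j\le\ell}|\mathcal P_j|$. Then two crowded points $x\ne y$ share a cell of $\mathcal P_1$.

For each $j$ with $\mathcal P_j(x)\ne\mathcal P_j(y)$, choose a second point of $X$ in each of these two cells. This gives at most $2\ell-2\le t-1$ points of $X\setminus\{x,y\}$. Extend them to a set $Z\subseteq X\setminus\{x,y\}$ of size $t-1$.

Every test containing $x$ meets $Z\cup\{y\}$, and every test containing $y$ meets $Z\cup\{x\}$. So these two $t$-sets have the same outcome. Hence $S_t^d(n)=O(n^{\mu(d,\ell)})$. ∎

## 3. The matching construction

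We use Faure's digital nets [F], which are Reed–Solomon codes in the Rosenbloom–Tsfasman metric [RT]. The use of polynomial codes in group testing goes back to Kautz and Singleton [KS].

Write $\mathbf 1=(1,\dots,1)$. We need a simple rounding fact.

**Lemma 8.** Let $u_1,\dots,u_s\in\mathbb Z^d_{\ge0}$. Suppose that every $a\in\mathbb Z^d_{\ge0}$ with $|a|=L$ satisfies $a\le u_j$ for some $j$. Then the vectors $(u_j+\mathbf 1)/L$ form a cover.

*Proof.* For $a\in T$, the vector $\lfloor La\rfloor$ has sum at most $L$, so it is at most some $u_j$. Then $La\le u_j+\mathbf 1$. ∎

Fix $k\ge1$, and put $\mu=\mu(d,k)$ and $\lambda=\mu-1$. Comparing volumes in the homothet covering gives
$$\lambda(d,k)\ge k^{-1/(d-1)}.\tag{3}$$
Let $b$ be the least prime that is at least $d$. Let $L$ be a large integer and put $K=\lfloor\mu L\rfloor-d$, so that $K\ge L$.

**Items.** The items are the $b^K$ polynomials $f\in\mathbb F_b[z]$ of degree less than $K$. For $i=1,\dots,d$, expand $f=\sum_s f_{i,s}(z-i)^s$. The $i$-th coordinate of the item $f$ is the string $(f_{i,0},\dots,f_{i,K-1})$. Strings are placed on the real line in lexicographic order, so fixing a prefix defines an interval.

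**Tests.** For each $a\in\mathbb Z^d_{\ge0}$ with $|a|=L$, take the $b^L$ boxes of *shape* $a$. These fix the first $a_i$ symbols of coordinate $i$, for every $i$.

There are $\binom{L+d-1}{d-1}b^L$ tests. Choose $L$ maximal so that this number is at most $n$. Then there are $\Omega((n/\log^{d-1}n)^\mu)$ items.

For $f\ne g$, let $o_i(f,g)$ be the multiplicity of $i$ as a root of $f-g$. Put $v(f,g)=(o(f,g)+\mathbf 1)/L$. Since $\deg(f-g)<K$,
$$|v(f,g)|\le (K-1+d)/L<\mu.\tag{4}$$
The test of shape $a$ through $f$ contains $g$ exactly when $a\le o(f,g)$. So Lemma 8 gives:
$$\text{if $f\notin Y$ and $Y$ meets every test through $f$, then $(v(f,g))_{g\in Y}$ is a cover.}\tag{5}$$

### The lower bound in Theorem 1

If the system were not $k$-disjunct, then (4) and (5) would give a cover by $k$ vectors, each with sum less than $\mu(d,k)$. This contradicts the definition of $\mu(d,k)$. Taking $k=t$ completes the proof of Theorem 1. ∎

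### The lower bound in Theorem 4(b)

Take $k$ as in the statement. If $k=t$, disjunctness suffices, so assume $k<t$. Suppose that distinct $t$-sets $A,B$ have the same outcome.

If $|A\setminus B|\ge2$, choose distinct $f,g\in A\setminus B$ and put $Z=B$. Otherwise write $A=Z\cup\{f\}$ and $B=Z\cup\{g\}$. In both cases $|Z|\le t$ and $f,g\notin Z$. Also, $Z\cup\{g\}$ meets every test through $f$, and $Z\cup\{f\}$ meets every test through $g$.

Put $w=v(f,g)$ and
$$Z_f=\{h\in Z:v(f,h)\not\le w\},\qquad Z_g=\{h\in Z:v(g,h)\not\le w\}.$$
By symmetry assume $|Z_f\setminus Z_g|\le t/2$. By (5), the vectors $w$ and $v(f,h)$, $h\in Z$, form a cover. Those with $h\notin Z_f$ are redundant. We now replace those with $h\in Z_g$ by a small number of new vectors.

If $h\in Z_g$, then $o_i(g,h)>o_i(f,g)$ for some $i$. This forces $o_i(f,h)=o_i(f,g)$. By (4), every $a\in T$ with $a\le v(f,h)$ then lies in the slab
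$$T_i=\{a\in T:\ w_i-\lambda\le a_i\le w_i\}.$$

Put $q=\lceil d/\lambda\rceil$. The vectors $\lceil qa\rceil/q$ with $a\in T_i$ cover $T_i$, and each has sum less than $1+d/q\le\mu$.

The $i$-th entry of such a vector takes $O_d(1)$ values, because $q\lambda\le d+\lambda\le 2d$. Its sum takes at most $d$ values. So there are $O_d(q^{d-2})$ such vectors, which is $O_d(t^{1-1/(d-1)})$ by (3).

Using these vectors for all $d$ slabs, we obtain a cover by at most $1+t/2+O_d(t^{1-1/(d-1)})$ vectors. For $C_d$ large enough, this number is at most $k$. All the vectors have sum less than $\mu(d,k)$, a contradiction. ∎

## 4. Two defectives: proof of Theorem 4(a)

### Upper bound

Split the coordinates into sets $P,Q$ of sizes $p,q\ge1$. Put $\alpha=p/(p+2q)$ and $\delta=q\alpha$, so that $p(1-\alpha)=2\delta$.

In a 2-separable system, distinct points lie in distinct sets of tests. On each axis, the endpoints of the tests and the gaps around them form at most $4n+1$ intervals. So we may assume $X\subseteq\{1,\dots,4n+1\}^d$.

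For $i\in P$, use Lemma 7 and further subdivision to split axis $i$ into $O(n^\alpha)$ intervals. We require that each contains at most $n^{1-\alpha}$ grid values and is crossed by at most $n^{1-\alpha}$ tests.

Let $U$ be a product of such intervals. Only $O(n^{1-\alpha})$ tests cross a side of $U$. So, depending on $U$, we can split each axis in $Q$ into $O(n^{1-\alpha})$ intervals, none crossed by those tests and each containing at most $n^\alpha$ grid values.

This divides the grid into $O(n^{p\alpha+q(1-\alpha)})=O(n^{d-3\delta})$ cells $U\times W$. Counting grid points, $|U|\le n^{2\delta}$ and $|W|\le n^\delta$. Every test meets such a cell in a set of the form $U'\times W$ or $U\times W'$.

View $X\cap(U\times W)$ as a bipartite graph between $U$ and $W$. It has no 4-cycle, since $\{(u,w),(u',w')\}$ and $\{(u,w'),(u',w)\}$ would have the same outcome. As in [BK], we apply the Kővári–Sós–Turán count:
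$$\sum_{u\in U}\deg u\le|U|+\sum_{u\in U}\binom{\deg u}2\le|U|+\binom{|W|}2\le2n^{2\delta}.$$
Hence $|X|=O(n^{d-\delta})$. Optimising over $p,q$ gives $S_2^d=O(n^{d-\delta_d})$.

### Lower bound

Let $N=2^L$ and consider the grid $(\{0,1\}^L)^d$, with each axis ordered lexicographically. For all $i\ne j$ and $0\le s\le L$, take all tests that fix the first $s$ bits of coordinate $i$ and the first $L-s$ bits of coordinate $j$. There are $O(LN)$ tests.

An outcome reveals the projection of the defective set to each axis. So two distinct sets of size at most two with the same outcome have the form
$$\{(u,w),(u',w')\}\quad\text{and}\quad\{(u,w'),(u',w)\},\qquad u\ne u',\ w\ne w',$$
for some split of the coordinates into $P,Q$ with sizes $p\ge q\ge1$. Call these four points a *bad quadruple*.

Let $s\le L-1$ be the minimum, over $i\in P$, of the length of the longest common prefix of $u_i$ and $u_i'$. Define $s'$ in the same way for $Q$. Then $s+s'\ge L-1$. Otherwise a test through $(u,w)$ that fixes $s+1$ and $L-s-1$ bits in the two minimising coordinates would miss both $(u,w')$ and $(u',w)$.

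Call $(P,s)$ the *type* of the quadruple. There are at most $2^dL$ types. Given the type and one corner $(u,w)$, there are at most $A=2^{p(L-s)}$ choices of $u'$ and at most $B=2^{q(s+1)}$ choices of $w'$. Since $B^{p-q}(AB)^q=(2N)^{pq}$,
$$\min\{B,(AB)^{1/3}\}\le(2N)^{pq/(p+2q)}\le(2N)^{\delta_d}.$$

Keep each grid point independently with probability $\theta=(2N)^{-\delta_d}/(2^{d+1}L)$. Given that a point is kept, it lies in a fully kept bad quadruple of a given type with probability at most
$$\min\{\theta B,\ \theta^3AB\}\le1/(2^{d+1}L).$$
Delete all points of fully kept bad quadruples. In expectation, at least $\theta N^d/2=\Omega(N^{d-\delta_d}/L)$ points remain. They form a $\bar2$-separable system. ∎

## 5. The plane: proof of Theorem 3

All the upper bounds follow from Sections 2 and 4, using $\mu(2,t)=1+1/t$, $\delta_2=1/3$ and $\bar S^2_t\le D^2_{t-1}$.

For most of the lower bounds we use the following result of [BK, Section 2]. The grid $\{1,\dots,b\}^k$, with its $kb^{k-1}$ axis-parallel lines as tests, can be realised by points and rectangles in the plane. It is $(k-1)$-disjunct. It is 3-separable when $k=3$, and $(2k-2)$-separable when $k\ge4$.

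- For $D_t^2$, take $k=t+1$.
- For $S_t^2$ with $t\notin\{2,4\}$, take $k=\lceil t/2\rceil+1$.
- For $\bar S_t^2$ with $t\ge3$, take $k=t$. This system is $t$-separable and $(t-1)$-disjunct. If $|A|<t$ and $B$ has the same outcome as $A$, then disjunctness gives $B\subseteq A$, and then $A\subseteq B$. So the system is $\bar t$-separable.

The cases $t=2$ and $t=4$ need new constructions. Let $q$ be a prime. We place tuples over $\mathbb F_q$ on each axis in lexicographic order. Bertrand's postulate extends the resulting bounds to all $n$.

### A $\bar2$-separable system with $q^5$ points and $4q^3$ tests

Let
$$X=\{(x,y)\in\mathbb F_q^3\times\mathbb F_q^3:\ x_3+y_3=x_2y_2\}.$$
For $s=0,1,2,3$, take all rectangles that fix the first $s$ symbols of $x$ and the first $3-s$ symbols of $y$.

The tests with $s=0$ and $s=3$ reveal both projections. So the only possible confusion is between $\{(x,y),(x',y')\}$ and $\{(x,y'),(x',y)\}$, with $x\ne x'$ and $y\ne y'$.

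The alternating sum of the four defining equations gives $(x_2-x_2')(y_2-y_2')=0$. By symmetry assume $x_2=x_2'$. Then $x_3=x_3'$, so $x_1\ne x_1'$.

The test with $s=1$ through $(x,y)$ therefore misses $(x',y)$, so it must contain $(x,y')$. Thus $y_1=y_1'$ and $y_2=y_2'$. The defining equation gives $y_3=y_3'$, a contradiction.

### A 4-separable system with $q^3$ points and $3q^2$ tests

Let
$$X=\{(x,y)\in\mathbb F_q^2\times\mathbb F_q^2:\ x_2+y_2=x_1y_1\}.$$
The tests are the *columns* (fix $x$), the *rows* (fix $y$) and the *blocks* (fix $x_1$ and $y_1$). A row or column contains at most one point of $X$ in each block.

Suppose distinct 4-sets $A,B$ have the same outcome. Let $H$ be the bipartite graph with an edge $(x_1,y_1)$ for each block in this outcome. It has at most four edges. Call a block *active* if $A$ and $B$ differ inside it.

An active block contains a point that belongs to only one of the two sets. Its row and its column each contain a point of the other set, necessarily in another block. So both ends of an active edge have degree at least two in $H$.

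*Case 1: exactly one block is active.* It contains points $a\in A\setminus B$ and $b\in B\setminus A$. Each of the two rows and two columns through $a$ and $b$ contains a point of $A\cap B$ outside the block. These four lines are disjoint outside the block. So $|A|\ge5$, a contradiction.

*Case 2: at least two blocks are active.* Then $H$ has at most four edges, two of which have no end of degree one. So $H$ is a path with four edges or a 4-cycle. Each of its blocks thus contains exactly one point of $A$ and exactly one point of $B$.

Let $\beta$ be active and let $\gamma$ be an adjacent edge. Their common vertex has degree two. So the $A$-point of $\beta$ shares a row or column with the $B$-point of $\gamma$, and the $B$-point of $\beta$ shares a parallel line with the $A$-point of $\gamma$. These two lines are different, so $\gamma$ is active too.

Hence all edges are active and $H$ is a 4-cycle. Follow the cycle, alternating between $A$ and $B$. This gives four points $(x,y),(x,y'),(x',y'),(x',y)$ of $X$ with $x_1\ne x_1'$ and $y_1\ne y_1'$. But the alternating sum of their equations gives $(x_1-x_1')(y_1-y_1')=0$, a contradiction. ∎

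## 6. Random points: proof of Theorem 5

Put $M=m^{1/\rho}$. The definition of $\rho$ says that $mM^{-g(\rho)}=M$.

### $O(M\log^{dt+1}m)$ tests suffice

Let $L=\lceil\log_2M\rceil$ and take all $O(L^{d-1}M)$ dyadic boxes of volume $2^{-L}$. Call $x\in X$ *bad* if some $t$ distinct other points $y_1,\dots,y_t$ together meet every test through $x$.

In that case let $u_{j,i}$ be the number of common leading bits of $x$ and $y_j$ in coordinate $i$, truncated at $L$. By Lemma 8, the vectors $v_j=(u_j+\mathbf 1)/L$ form a cover.

Condition on $x$ and fix one such array $u$. Each $y_j$ must lie in a prescribed box of volume $2^{-|u_j|}$. Take a union bound over the choices of those $y_j$ with $|v_j|>\rho$. The probability that suitable points exist is at most
$$\prod_{j:\,|v_j|>\rho}m2^{-|u_j|}\le2^{dt}\,2^{-Lg(\rho)}\le2^{dt}M/m .$$

There are at most $(L+1)^{dt}$ arrays. By Markov's inequality, with probability $1-o(1)$ there are at most $ML^{dt+1}$ bad points. Adding a singleton test for each bad point makes the system $t$-disjunct.

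### $\Omega(M/\log m)$ tests are necessary

Let $n=\lfloor cM/\log m\rfloor$, where $c>0$ is small. With probability $1-o(1)$, any two points of $X$ differ by more than $m^{-3}$ in every coordinate. Then every nonempty test can be replaced by one with the same points and with corners in $m^{-3}\mathbb Z^d\cap[0,1]^d$. There are $\exp(O(n\log m))$ families of at most $n$ such boxes.

With probability $1-o(1)$ we can also couple $X$ to contain the union of independent Poisson processes $X_1,\dots,X_{t+1}$, each of intensity $m/(2t+2)$.

Fix a family of at most $n$ boxes and apply Theorem 6 with a cover attaining $g(\rho)$. We show that $\bigcup_j X_j$ has a crowded point except with probability $e^{-\Omega(M)}$, where the constant does not depend on $c\le1$. For small $c$, a union bound over the families and (2) then finish the proof.

Put $\eta_j=c_0M^{-(|v_j|-\rho)_+}/m$. Since $\eta_j\le c_0M^{-|v_j|}$, we can choose the constant $c_0\le1$ so that $\eta_j|\mathcal P_j|\le1/(2t)$.

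Intersect all cells with $[0,1]^d$, and discard the cells of $\mathcal P_j$ of volume less than $\eta_j$. The set $G_0$ of points lying in no discarded cell has volume at least $1/2$. Split every remaining cell of $\mathcal P_j$ into pieces with volumes in $[\eta_j,2\eta_j]$.

For $j=1,\dots,t$, let $G_j$ be the part of $G_{j-1}$ lying in those pieces of $\mathcal P_j$ that meet $X_j$. The pieces are met independently, each with probability at least $c_1m\eta_j$ for a constant $c_1>0$. Given $G_{j-1}$, the volume of $G_j$ is a sum of independent variables in $[0,2\eta_j]$. Chernoff's bound gives
$$\Pr\Big[\operatorname{vol}G_j<\tfrac12c_1m\eta_j\operatorname{vol}G_{j-1}\ \Big|\ G_{j-1}\Big]\le\exp\big(-c_1m\operatorname{vol}(G_{j-1})/16\big).$$

As long as none of these events occurs, $m\operatorname{vol}G_j=\Omega(mM^{-g(\rho)})=\Omega(M)$. So, except with probability $e^{-\Omega(M)}$, none occurs and $X_{t+1}$ has a point in $G_t$. That point is crowded.

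### Evaluating $\rho$

For $d=2$, a vector $v$ covers at most a fraction $(|v|-1)_+$ of the segment $T$. Hence $g(r)\ge(1-t(r-1))_+$ for $r\ge1$. Splitting $T$ into $t$ equal segments gives equality. So $\rho(2,t)=1+1/(t+1)$. ∎

For $t=1$ we get $\rho=(d+1)/2$. This agrees with the exponent $2/(d+1)$ found by Har-Peled and Jones [HJ] for separating random points by hyperplanes. Their upper bound also starts from a regular system and repairs its failures one by one.

## 7. The covering constant: proof of Proposition 2

**(a)** A point $a$ is uncovered exactly when there is a map $\phi:\{1,\dots,t\}\to\{1,\dots,d\}$ with $a_{\phi(j)}>v_{j,\phi(j)}$ for all $j$. So a list is a cover exactly when
$$\sum_{i=1}^d\ \max_{j:\,\phi(j)=i}v_{j,i}\ge1\quad\text{for every }\phi,$$
where an empty maximum is $0$. Once the order of the entries in each coordinate is fixed, these conditions are linear. Thus $\mu(d,t)$ is the least value among finitely many rational linear programs.

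For strict monotonicity, take an optimal cover. Vectors with first entry $0$ are redundant, because the others cover a closed dense subset of $T$. Replacing them by copies of other vectors, we may assume $0<v_{1,1}\le\dots\le v_{t,1}$. Put $\varepsilon_j=\varepsilon d^j$ and
$$w_j=v_j+(-\varepsilon_j,\varepsilon_{j-1},\dots,\varepsilon_{j-1})\quad(j\le t),\qquad w_{t+1}=(1,\varepsilon_t,\dots,\varepsilon_t).$$
For small $\varepsilon>0$, these vectors are nonnegative and have sums less than $\mu(d,t)$. For $w_{t+1}$ this uses (3). It remains to check that they cover each $a\in T$.

If $a_1\le w_{j,1}$ for all $j\le t$, then $a\le v_j$ implies $a\le w_j$. Otherwise let $k\le t$ be the largest index with $a_1>w_{k,1}$. If $a_2+\dots+a_d\le\varepsilon_k$, then $a\le w_{t+1}$.

In the remaining case, move total mass $\varepsilon_k$ from the other coordinates of $a$ to the first, obtaining $a'\in T$. Choose $j$ with $a'\le v_j$. Since $a_1'>v_{k,1}$, we have $j>k$. So $a_1\le w_{j,1}$, and $a_i\le a_i'+\varepsilon_k\le w_{j,i}$ for $i>1$.

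**(b)** The first two formulas are immediate. For $t=2$, let $P=\{i:v_{1,i}\ge1\}$ and let $Q$ be its complement, with sizes $p$ and $q$. Covering the unit vectors $e_i$ forces $v_{2,i}\ge1$ on $Q$. If $P$ or $Q$ is empty, one of the two vectors has sum at least $d$.

Otherwise let $\alpha=v_{1,j}<1$ be the least entry of $v_1$ on $Q$. The points $(1-s)e_i+se_j$ with $s>\alpha$ force $v_{2,i}\ge1-\alpha$ for $i\in P$. Hence
$$p|v_1|+q|v_2|\ge p(p+q\alpha)+q\big(q+p(1-\alpha)\big)=d^2-pq .$$
So $\max_j|v_j|\ge d-pq/d$.

Conversely, let $v_1$ be $1$ on $P$ and $q/d$ on $Q$, and let $v_2$ be $p/d$ on $P$ and $1$ on $Q$. These vectors form a cover and attain equality. Maximising $pq$ gives the formula. The value $\lambda(3,2)=4/3$ already appears in [JL].

**(c)** For an integer $q\ge1$, the vectors $(u+\mathbf 1)/q$ with $u\in\mathbb Z^d_{\ge0}$ and $|u|=q-1$ form a cover. Indeed, for $a\in T$ the integers $(\lceil qa_i\rceil-1)_+$ sum to at most $q-1$. Thus
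$$t\ge\binom{q+d-2}{d-1}\quad\Longrightarrow\quad\lambda(d,t)\le\frac{d-1}q.\tag{6}$$

*Upper bound for $2\le t\le2^d$.* Put $k=1+\lfloor\log_4t\rfloor\le d$. In dimension $k$ with $q=k$, the cover above has at most $4^{k-1}\le t$ vectors, each with sum less than $2$. Group the $d$ coordinates into $k$ blocks of size at most $\lceil d/k\rceil$. Apply this cover to the block sums, and repeat each entry across its block. This gives $\mu(d,t)\le2\lceil d/k\rceil=O(d/\log t)$.

*Lower bound for $2\le t\le2^d$.* Let $a$ be the average of $h=\lceil\ln t\rceil$ independent uniformly chosen vectors from $e_1,\dots,e_d$. A vector $v$ with $|v|\le\mu$ has at most $h\mu$ entries that are at least $1/h$. So $\Pr[a\le v]\le(h\mu/d)^h$. It follows that $t(h\mu/d)^h\ge1$, so $\mu\ge d/(eh)$. By (3), $\lambda\ge1/4$, and hence $\lambda\ge\mu/5=\Omega(d/\log t)$.

*The range $t\ge2^d$.* Put $\tau=t^{1/(d-1)}$. The bound $\lambda\ge1/\tau$ is (3). If $\tau\le4e$, then $\lambda(d,t)\le\lambda(d,2^d)=O(1)=O(1/\tau)$. Otherwise take $q=\lfloor(d-1)\tau/(2e)\rfloor$. Then
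$$\binom{q+d-2}{d-1}\le\Big(\frac{2eq}{d-1}\Big)^{d-1}\le t,$$
and (6) gives $\lambda\le4e/\tau$.

**(d)** By the standard characterisation of covering density (see [R]), the least number of translates of $-\lambda T$ covering $T$ is $(\vartheta_{d-1}+o(1))\lambda^{-(d-1)}$ as $\lambda\to0$. Inverting this relation gives the claim. ∎

## 8. What remains open

For $d\ge3$ and $t\ge2$, a polylogarithmic gap remains in Theorem 1. When both $d\ge3$ and $t\ge3$, we do not determine the exact exponents of $S_t^d$ and $\bar S_t^d$. The first is bounded by Theorem 4(b), and the second lies between $\mu(d,t)$ and $\mu(d,t-1)$. In both cases the excess of the exponent over $1$ is determined up to a factor $1+o(1)$ as $t\to\infty$ with $d$ fixed.
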